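\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tsl}{\widetilde{sl}}
\newcommand{\tsu}{\widetilde{su}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{A short route to some forms of $E_6$, $E_7$, and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faulkner's forms of $E_6$, $E_7$, and $E_8$ over a commutative ring are
obtained by a single short argument. The Jacobi identity reduces to a relation
among squared lengths, and the type is found by counting roots.
\end{abstract}

\section{Introduction}

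Write $\mathcal{E}_l$ for the Lie ring spanned by a Chevalley basis of the
complex simple Lie algebra of type $E_l$. A Lie algebra $\G$ over a commutative
ring $k$ is a \textit{form} of $E_l$ if
$\G\otimes_kF\cong\mathcal{E}_l\otimes_{\Z}F$ for some faithfully flat
$k$-algebra $F$, and it is \textit{split} if we can take $F=k$. Faulkner
\cite{F13} built a Lie algebra on the exterior cube of a projective module of
rank $9$, together with a hermitian twist. He proved that both are forms of
$E_8$ and that certain subalgebras are forms of $E_7$ and $E_6$ (\cite{F13},
Theorems 5, 7, 11, 13 and Corollary 12). We give a simpler proof of these
results, in the same generality.

Over $\C$ the construction is due to Freudenthal \cite{Fr53}; see also
(\cite{FH91}, 22.4), (\cite{Y09}, 5.11), and \cite{CDG25}. From \cite{F13} we
keep the definitions, the automorphism $\zeta$, and the plan of comparing with
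a model over $\Z$. Treating the Jacobi identity as an invariant $4$-form is an
idea of Kostant (\cite{K56}, \cite{K99}), which is applied to the spinor model
of $E_8$ in \cite{MS13}. Symmetry is also used to shorten the verification for
that model in \cite{A96}.

The savings come from three places. First, the $4$-form need only be evaluated
on two pairs of opposite root vectors, where $\zeta$ turns the troublesome
terms into squares. What remains is the classical relation between the squares
of the structure constants of a Weyl basis, which we use to prove the Jacobi
identity rather than the reverse. No signs of structure constants and no
expansion formulas for contractions are needed. Second, one system of trace
equations describes the algebras of all three types over every ring, and a
count of roots replaces the fundamental systems and root strings. Third, the
twisted algebras are all identified at once by descent.

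In \S2, we prove two elementary lemmas. In \S3, we define the algebras and
verify the Jacobi identity. In \S4, we determine their types.

\section{Preliminary results}

Rings of scalars are commutative and unital, and $N_F=N\otimes_kF$. We use the
following standard facts (\cite{B88}, II, III; \cite{B89}, I.3, II.5). If $M$
is finitely generated projective, then $M^{**}=M$, and $gl(M)=End(M)$ is
spanned by the maps $m\phi:m'\mapsto\phi(m')m$ for $m\in M$, $\phi\in M^*$. We
have $\tr(m\phi)=\phi(m)$, and the trace form on $gl(M)$ is nonsingular.
Forming $M^*$, $gl(M)$, and the exterior algebra $\Lambda(M)$ commutes with
extension of scalars. Flat extensions also preserve kernels and images. If $F$
is faithfully flat, then $N\rightarrow N_F$ is injective and inclusions of
submodules can be tested over $F$. Faithful flatness is transitive, and finitely
many projective modules of constant finite rank become free over a suitable
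faithfully flat $F$.

A \textit{quadratic \'{e}tale} $k$-algebra $K$ is projective of rank $2$ and has
a nonsingular quadratic form $q$ with $q(ab)=q(a)q(b)$. It is faithfully flat.
As in any composition algebra, $q(1)=1$ and $a^2-q(a,1)a+q(a)=0$, where
$q(\ ,\ )$ is the polar form \cite{GPR24}. We recall the usual proof of Galois
descent in this case.

\begin{lemma}\label{descent}
Let $K$ be a ring with involution which is quadratic \'{e}tale over its fixed
ring $k$. Let $\zeta$ be a semilinear map of a $K$-module $L$ with $\zeta^2=1$,
and let $L^\zeta$ be its set of fixed points. Then
$L^\zeta\otimes_kK\rightarrow L$ is bijective and $L^\zeta=(1+\zeta)L$.
\end{lemma}

\begin{proof}
Both claims are local on $k$, so let $K$ have a basis $1,w$. Comparing the two
monic quadratic equations for $w$ gives $w+\bar w=q(w,1)$ and $w\bar w=q(w)$.
Thus $s=w-\bar w$ is a unit, since $-s^2$ is the Gram determinant of $q$. Each
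$z\in L$ is uniquely $z_0+wz_1$ with $z_i\in L^\zeta$, namely with
$z_1=s^{-1}(z-\zeta z)$. Also, $a=s^{-1}w$ has $a+\bar a=1$, so
$z=(1+\zeta)(az)$ for $z\in L^\zeta$.
\end{proof}

\bigskip

From now on, $M$ is finitely generated projective of rank $9$. We write the
product in $\Lambda(M)=\sum\Lambda_i(M)$ as juxtaposition. Each $\phi\in M^*$
extends to an antiderivation of $\Lambda(M)$, and these make $\Lambda(M)$ a left
$\Lambda(M^*)$-module with action $\xi\cdot x$. Exchanging $M$ and $M^*$ defines
$x\cdot\xi$. In equal degrees, both actions are the determinant pairing
\[
(\phi_l\cdots\phi_1)\cdot(m_1\cdots m_l)=\det(\phi_i(m_j))
=(m_1\cdots m_l)\cdot(\phi_l\cdots\phi_1),
\]
which identifies $\Lambda_l(M^*)$ with $\Lambda_l(M)^*$. For $\alpha\in gl(M)$,
let $\rho(\alpha)$ be the restriction to $\Lambda_3(M)$ of the derivation
extending $\alpha$. Then $\rho(\alpha)^*=\rho(\alpha^*)$. Writing $b$ for
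$b\,Id$, we have $\rho(b)=3b$. For $x\in\Lambda_3(M)$ and
$\xi\in\Lambda_3(M^*)$, define $e(x,\xi)\in gl(M)$ by
$e(x,\xi)m=(m\cdot\xi)\cdot x$.

Given a basis $m_1,\ldots,m_9$ with dual basis $\phi_1,\ldots,\phi_9$, put
$e_{ij}=m_i\phi_j\in gl(M)$. The letters $R,S,T$ denote $3$-element subsets of
$\{1,\ldots,9\}$. For $S=\{i<j<l\}$, put $m_S=m_im_jm_l$ and
$\phi_S=\phi_l\phi_j\phi_i$, so that the $m_S$ and the $\phi_S$ are dual bases.

\begin{lemma}\label{rho}
(i) $\tr(\alpha\,e(x,\xi))=\xi\cdot\rho(\alpha)x$ for $\alpha\in gl(M)$. In
particular, $\tr e(x,\xi)=3\,\xi\cdot x$ and $e(x,\xi)^*=e(\xi,x)$.

(ii) $\rho(\alpha)+b=0$ if and only if $\alpha=c$ and $b=-3c$ for some $c\in k$.
\end{lemma}

\begin{proof}
For (i), we may take $\alpha=m\phi$. The derivation of $\Lambda(M^*)$ extending
$\alpha^*$ is the exterior product $\xi\mapsto\phi(m\cdot\xi)$, so
\[
\tr(\alpha\,e(x,\xi))=\phi\cdot((m\cdot\xi)\cdot x)
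=(\rho(\alpha^*)\xi)\cdot x=\xi\cdot\rho(\alpha)x.
\]
Taking $\alpha=1$ gives the trace. The last formula follows because the identity
determines $e(x,\xi)$ and is symmetric in $M$ and $M^*$.

For (ii), a faithfully flat extension lets us assume $M$ is free. Each
$\alpha_{ij}$ with $i\neq j$ is, up to sign, an off-diagonal entry of
$\rho(\alpha)$, and the diagonal entries are the sums
$\sum_{i\in S}\alpha_{ii}$. If $\rho(\alpha)=-b$, then $\alpha$ is diagonal, and
comparing sets $S$ which differ in one element shows that it is a scalar.
\end{proof}

\section{Constructions of Lie algebras}

Suppose $u\in\Lambda_9(M)$ and $\mu\in\Lambda_9(M^*)$ satisfy $\mu\cdot u=1$, so
that $u$ determines $\mu$. Following \cite{F13}, set
\begin{align*}
\tsl(M)&=\{\rho(\alpha)+b:\alpha\in gl(M),\ b\in k,\ \tr\alpha+3b=0\},\\
\G(M,u)&=\tsl(M)\oplus\Lambda_3(M)\oplus\Lambda_3(M^*).
\end{align*}
Give $\G(M,u)$ the skew-symmetric product
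\begin{gather*}
[\beta,\gamma]=\beta\gamma-\gamma\beta,\qquad[\beta,x]=\beta x,\qquad
[\beta,\xi]=-\beta^*\xi,\\
[x,y]=(xy)\cdot\mu,\qquad[\xi,\psi]=(\xi\psi)\cdot u,\qquad
[x,\xi]=\rho(e(x,\xi))-\xi\cdot x,
\end{gather*}
where $\beta,\gamma\in\tsl(M)$, $x,y\in\Lambda_3(M)$, and
$\xi,\psi\in\Lambda_3(M^*)$. By Lemma \ref{rho}(i), $[x,\xi]\in\tsl(M)$. Until
Theorem \ref{jacobi}, we regard $\G(M,u)$ only as a nonassociative algebra.

Suppose the ring of scalars has an involution, possibly trivial, and $h$ is a
nonsingular hermitian form on $M$. Thus $\eta:m\mapsto h(m,\ )$ is a semilinear
bijection $M\rightarrow M^*$. Let $\theta:\Lambda(M)\rightarrow\Lambda(M^*)$ be
the semilinear ring isomorphism extending $\eta$. We call $h$ \textit{compatible}
with $u$ if $\theta(u)\cdot u=1$; i.e., $\theta(u)=\mu$.

\begin{lemma}\label{zeta}
If $h$ is compatible with $u$, then
\[
\zeta(\beta\oplus x\oplus\xi)=-\theta^{-1}\beta^*\theta\oplus\theta^{-1}\xi
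\oplus\theta x
\]
is a semilinear automorphism of $\G(M,u)$ with $\zeta^2=1$.
\end{lemma}

\begin{proof}
Since $e(x,\xi)^*=e(\xi,x)$, the map
$\beta\oplus x\oplus\xi\mapsto-\beta^*\oplus\xi\oplus x$ is an isomorphism
$\G(M,u)\rightarrow\G(M^*,\mu)$. By transport of structure, $\eta^{-1}$ induces a
semilinear isomorphism $\G(M^*,\mu)\rightarrow\G(M,u)$. The contragredient of
$\eta^{-1}$ sends $m$ to $\overline{h(\ ,m)}=\eta(m)$, so the composite is
$\zeta$. The automorphism $\zeta^2$ fixes $\Lambda_3(M)$ and $\Lambda_3(M^*)$
pointwise, hence also $\tsl(M)$, which acts faithfully on $\Lambda_3(M)$.
\end{proof}

\bigskip

If $M$ is free, we always rescale the first basis vector so that
$u=m_1\cdots m_9$. By Lemma \ref{rho}(i), the $(i,j)$ entry of $e(m_S,\phi_T)$ is
$\phi_T\cdot\rho(e_{ji})m_S$. Hence
\begin{equation}\label{table}
\begin{aligned}
{}[m_S,\phi_S]&=t_S:=\rho\Big(\sum_{i\in S}e_{ii}\Big)-1,\\
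[m_S,\phi_T]&=\pm\rho(e_{ij})\quad\text{if }S\setminus T=\{i\},\
T\setminus S=\{j\},\\
[m_S,m_T]&=\pm\phi_R,\quad[\phi_S,\phi_T]=\pm m_R\quad
\text{if }R\cup S\cup T=\{1,\ldots,9\},
\end{aligned}
\end{equation}
and these products are $0$ for all other $S,T$. We shall not need the signs.

To treat the three types together, let $M=M_1\oplus\cdots\oplus M_r$ with $M_p$
of rank $3n_p$, where $(n_1,\ldots,n_r)$ is $(3)$, $(1,2)$, or $(1,1,1)$. Set
\[
W=\Lambda_{n_1}(M_1)\cdots\Lambda_{n_r}(M_r),\qquad
W^*=\Lambda_{n_1}(M_1^*)\cdots\Lambda_{n_r}(M_r^*),
\]
\[
\Lc=[W,W^*]\oplus W\oplus W^*\subset\G(M,u),
\]
where products of submodules denote spans. Thus $W$ is $\Lambda_3(M)$,
$M_1\Lambda_2(M_2)$, or $M_1M_2M_3$. We write $\Lc_r(k)$ for $\Lc$ when $M=k^9$,
the $M_p$ are spanned by consecutive blocks of the standard basis, and
$u=m_1\cdots m_9$.

\begin{lemma}\label{model}
$\Lc$ is a subalgebra of $\G(M,u)$, and $\Lc=\G(M,u)$ if $r=1$. We have
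$\Lc_F\cong\Lc_r(\Z)_F$ for some faithfully flat $F$, and we can take $F=k$ if
the $M_p$ are free.
\end{lemma}

\begin{proof}
The modules $\tsl(M)$ and $[W,W^*]$ are defined by kernels and images, so they
commute with flat extension. We may therefore assume that the $M_p$ are free, and
then that $\Lc=\Lc_r(k)$. Call $S$ \textit{admissible} if it has $n_p$ elements
in the $p$th block for each $p$. The $m_S$ and $\phi_S$ with $S$ admissible are
bases of $W$ and $W^*$. By (\ref{table}), $[W,W^*]$ is spanned by the $t_S$ with
$S$ admissible and the $\rho(e_{ij})$ with $i\neq j$ in the same block. We claim
\begin{equation}\label{blocks}
[W,W^*]=\{\rho(\alpha_1\oplus\cdots\oplus\alpha_r)+b:\alpha_p\in gl(M_p),\
\tr\alpha_p+n_pb=0\text{ for all }p\}.
\end{equation}
The spanning elements lie in the right side. Conversely, adding $bt_S$ to an
element of the right side reduces us to $b=0$. It is then a combination of the
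$\rho(e_{ij})$ and $\rho(e_{ii}-e_{jj})$ with $i,j$ in the same block, and each
$\rho(e_{ii}-e_{jj})$ is a difference $t_S-t_T$ with $S,T$ admissible. This
proves (\ref{blocks}).

By (\ref{blocks}), $[W,W^*]$ is closed under commutators, stabilizes $W$ and
$W^*$, and equals $\tsl(M)$ if $r=1$. The complement of two disjoint admissible
sets is admissible, so $[W,W]\subset W^*$ and $[W^*,W^*]\subset W$. Thus $\Lc$ is
a subalgebra.

By Lemma \ref{rho}(ii), each element of (\ref{blocks}) has a unique expression in
which the $(9,9)$ entry is $0$. The trace equations determine the first diagonal
entry of each block. The remaining entries of the blocks, together with $b$, are
free coordinates, and they are the same for every $k$. Hence the natural
homomorphism $\Lc_r(\Z)_k\rightarrow\Lc_r(k)$ is bijective.
\end{proof}

\bigskip

The proof also shows that the span $\Hc$ of the $t_S$ with $S$ admissible is the
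diagonal part of (\ref{blocks}), and is free of rank $9-r$.

\begin{theorem}\label{jacobi}
$\G(M,u)$ is a Lie algebra.
\end{theorem}

\begin{proof}
By Lemma \ref{model}, $\G(M,u)$ embeds in some $\Lc_1(\Z)_F$, and $\Lc_1(\Z)$
embeds in $\Lc_1(\C)$. So we may assume $k=\C$. Then
$\rho:sl(M)\rightarrow\tsl(M)$ is bijective, and
$[x,\xi]=\rho(e(x,\xi)-\frac13\xi\cdot x)$. The algebra $\G=\G(M,u)$ is graded by
$\Z/3\Z$, with its three summands in degrees $0,1,-1$.

\smallskip
Step 1: an invariant form. Define a nondegenerate symmetric form on $\G$ by
$(\rho(\alpha),\rho(\alpha'))=\tr(\alpha\alpha')$ and $(x,\xi)=\xi\cdot x$, with
all other pairs of summands orthogonal. We claim that $([z_1,z_2],z_3)$ is
unchanged by cyclic permutations. For homogeneous arguments it vanishes unless
the degrees add to $0$. The claim is clear if all three degrees are $0$. It holds
if all are $1$, since $([x,y],z)=(xyz)\cdot\mu$, and likewise if all are $-1$. In
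the remaining case, Lemma \ref{rho}(i) gives
\[
([\beta,x],\xi)=([x,\xi],\beta)=([\xi,\beta],x)=\xi\cdot\beta x .
\]

Step 2: reduction to one case. By Step 1, pairing
$[[z_1,z_2],z_3]+[[z_2,z_3],z_1]+[[z_3,z_1],z_2]$ with $z_4$ gives
\[
J(z_1,z_2,z_3,z_4)=([z_1,z_2],[z_3,z_4])+([z_2,z_3],[z_1,z_4])
+([z_3,z_1],[z_2,z_4]),
\]
which is alternating in all four arguments. We must show $J=0$. The group $SL(M)$
acts on $\G$ by automorphisms preserving the form. Differentiating, we see that
$\operatorname{ad}\beta$ is a derivation for $\beta\in\tsl(M)$, so $J$ vanishes
when one argument has degree $0$. By the grading, only $J(x,\xi,y,\psi)$ remains.

By linearity, take $x=v_1v_2v_3$ and $\xi=f_3f_2f_1$ with $v_i\in M$,
$f_i\in M^*$. Since $J$ is polynomial in the $v_i,f_i$, we may assume
$\det(f_i(v_j))\neq0$. Complete $v_1,v_2,v_3$ to a basis of $M$ by a basis of
$\bigcap\ker f_i$. Up to scalars, we then have $x=m_S$ and $\xi=\phi_S$, and we
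may take $y=m_T$ and $\psi=\phi_R$. Invariance under the diagonal matrices in
$SL(M)$ gives $J(m_S,\phi_S,m_T,\phi_R)=0$ unless $R=T$.

\smallskip
Step 3: squared lengths. Give $\C$ the trivial involution and let
$h(m_i,m_j)=\delta_{ij}$. Reversing nine factors is an even permutation and
reversing three is odd. So $h$ is compatible with $u$, and Lemma \ref{zeta} gives
an automorphism with
\begin{equation}\label{chev}
\zeta(m_S)=-\phi_S,\qquad\zeta(\phi_S)=-m_S,\qquad
\zeta(\rho(e_{ij}))=-\rho(e_{ji}).
\end{equation}
Put $Q(z)=-(z,\zeta z)$. Since $[\phi_S,m_T]=\zeta[m_S,\phi_T]$ and
$[\phi_S,\phi_T]=\zeta[m_S,m_T]$, we get
\[
J(m_S,\phi_S,m_T,\phi_T)=(t_S,t_T)-Q([m_S,\phi_T])+Q([m_S,m_T]).
\]
Now $t_S=\rho(\sum_{i\in S}e_{ii}-\frac13)$, so $(t_S,t_T)=|S\cap T|-1$. Also,
$Q(t_S)=2$ and $Q(\pm\phi_R)=Q(\pm\rho(e_{ij}))=1$ for $i\neq j$. By
(\ref{table}), the three terms are
\[
\begin{array}{c|rrrr}
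|S\cap T|&0&1&2&3\\ \hline
(t_S,t_T)&-1&0&1&2\\
-Q([m_S,\phi_T])&0&0&-1&-2\\
Q([m_S,m_T])&1&0&0&0
\end{array}
\]
and each column adds to $0$.
\end{proof}

\bigskip

For the twisted construction, let $K$ be any ring with involution and let $k$ be
its fixed ring. Take $M,u$ over $K$, with $h$ compatible with $u$. The map
$\tau(\alpha)=\eta^{-1}\alpha^*\eta$ is the adjoint involution of $gl(M)$. Set
\begin{align*}
\tsu(M,h)&=\{\rho(\alpha)+b\in\tsl(M):\tau(\alpha)=-\alpha,\ \bar b=-b\},\\
d(x,y)&=[x,\theta y]-[y,\theta x]\qquad\text{for }x,y\in\Lambda_3(M).
\end{align*}

\begin{theorem}\label{twisted}
$\G(M,h,u)=\tsu(M,h)\oplus\Lambda_3(M)$ is a Lie algebra over $k$ with the
skew-symmetric product
\[
[\beta,\gamma]=\beta\gamma-\gamma\beta,\qquad[\beta,x]=\beta x,\qquad
[x,y]=d(x,y)\oplus\theta(xy)\cdot u,
\]
and $\beta\oplus x\mapsto\beta\oplus x\oplus\theta x$ is an isomorphism onto
$\G(M,u)^\zeta$.
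\end{theorem}

\begin{proof}
We have $\zeta(\rho(\alpha)+b)=-\rho(\tau(\alpha))-\bar b$, so $\zeta$ fixes
$\tsu(M,h)$ pointwise. Conversely, suppose $\rho(\alpha)+b\in\tsl(M)$ is fixed.
By Lemma \ref{rho}(ii), $\alpha+\tau(\alpha)=c$ and $b+\bar b=-3c$ for some
$c\in K$, and applying $\tau$ gives $\bar c=c$. Then $a=b+c$ has $a+\bar a=-c$,
so
\[
\rho(\alpha)+b=\rho(\alpha+a)+(b-3a)\in\tsu(M,h).
\]
Thus the given map is a bijection onto the Lie $k$-algebra $\G(M,u)^\zeta$. The
stated products are the first two components of the products there.
\end{proof}

\section{Forms of exceptional Lie algebras}

\begin{theorem}\label{type}
$\Lc_r(\C)$ is simple of type $E_{9-r}$, and $\Lc_r(\Z)$ is the $\Z$-span of a
Chevalley basis.
\end{theorem}

\begin{proof}
Let $X$ consist of the $m_S$ and $\phi_S$ with $S$ admissible and the
$\rho(e_{ij})$ with $i\neq j$ in the same block. It is a basis of $\Lc_r(\C)$
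modulo $\Hc$. For $r=1,2,3$, its size is
\[
2\cdot84+72=240,\qquad2\cdot45+36=126,\qquad2\cdot27+18=72.
\]
We use the form in the proof of Theorem \ref{jacobi} and the automorphism
(\ref{chev}). For $x\in X$, put $x'=-\zeta x\in X$ and $t_x=[x,x']$. Then
$(x,x')=1$, and $t_x$ is $t_S$, $-t_S$, or $\rho(e_{ii}-e_{jj})$. The $t_x$ are
distinct, span $\Hc$, and have $(t_x,t_x)=2$. They are images of real diagonal
matrices, so the form is nondegenerate on $\Hc$. Each $x\in X$ is an eigenvector
for $\Hc$, with weight
\[
a_x(t)=([t,x],x')=(t,t_x).
\]
Thus the $a_x$ are distinct and nonzero, and $x,x',t_x$ span a copy of $sl_2$.

An abelian ideal is the sum of its intersections with the weight spaces. It
contains no $x\in X$, since it would then contain a copy of $sl_2$. So it lies in
$\Hc$ and is killed by every $a_x$, and is therefore $0$. Hence $\Lc_r(\C)$ is
semisimple, with Cartan subalgebra $\Hc$, roots $a_x$, and coroots $t_x$.

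The Cartan integers $a_x(t_y)=(t_x,t_y)$ are symmetric, so each simple ideal has
type $A$, $D$, or $E$. For $A_l,D_l,E_6,E_7,E_8$, the number of roots divided by
the rank is $l+1$, $2l-2$, $12$, $18$, $30$ (\cite{H72}, 11.4, 12.2). Among these
types of rank at most $9-r$, the ratio is largest for $E_{9-r}$ alone. Our ratio
$|X|/(9-r)$ equals this largest value, and it is a weighted average of the ratios
of the simple ideals. So there is just one simple ideal, of type $E_{9-r}$.

Root vectors $x$ such that each $[x,x']$ is the corresponding coroot form,
together with the simple coroots, a Chevalley basis provided that $[x,y]=cz$
implies $[x',y']=-cz'$ (\cite{H72}, 25.2). Applying $\zeta$ gives this
implication. Every coroot is an integral combination of simple coroots, so the
$\Z$-span of this basis is the span of all $x$ and $t_x$, which is $\Lc_r(\Z)$.
\end{proof}

\bigskip

We remark that for $r=1$, the coroots $t_{\{1,2,3\}}$ and
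$\rho(e_{ii}-e_{i-1,i-1})$, $2\leq i\leq8$, have the Cartan matrix of $E_8$ as
their Gram matrix. Taking them as simple coroots gives the basis of
(\cite{F13}, Theorem 11).

\begin{theorem}
Let $M=M_1\oplus\cdots\oplus M_r$ be a finitely generated projective module whose
summands have ranks $(9)$, $(3,6)$, or $(3,3,3)$, and let $u$ and $W$ be as in
\S3.

(i) Over any ring $k$, $[W,W^*]\oplus W\oplus W^*$ is a Lie subalgebra of
$\G(M,u)$ and a form of $E_{9-r}$. It is split if the $M_p$ are free.

(ii) Let $M,h,u$ be as in Theorem \ref{twisted}, with $K$ quadratic \'{e}tale
over $k$ and the $M_p$ mutually orthogonal. Then $d(W,W)\oplus W$ is a Lie
subalgebra of $\G(M,h,u)$ and a form of $E_{9-r}$ over $k$.

For $r=1$ these subalgebras are $\G(M,u)$ and $\G(M,h,u)$, which are therefore
forms of $E_8$.
\end{theorem}

\begin{proof}
Part (i), including the case $r=1$, follows from Lemma \ref{model} and Theorems
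\ref{jacobi} and \ref{type}. In (ii), orthogonality gives $\eta(M_p)=M_p^*$. So
$\zeta$ interchanges $W$ and $W^*$ and stabilizes $\Lc$. For $x,y\in W$, we have
$(1+\zeta)[x,\theta y]=d(x,y)$, so $[W,W^*]^\zeta=d(W,W)$ by Lemma \ref{descent}.
Theorem \ref{twisted} now identifies $d(W,W)\oplus W$ with the subalgebra
$\Lc^\zeta$, which is all of $\G(M,u)^\zeta$ if $r=1$. By Lemma \ref{descent},
$\Lc^\zeta\otimes_kK\cong\Lc$ as Lie algebras, and $\Lc$ is a form of $E_{9-r}$
over $K$ by (i). Since $K$ is faithfully flat over $k$, $\Lc^\zeta$ is a form of
$E_{9-r}$ over $k$.
\end{proof}

\end{document}
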